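\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Periodic Complexes and Maps to Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adem and Smith that the connected
CW--complexes with periodic cohomology are exactly those which carry a
spherical fibration whose total space is finite dimensional up to homotopy.
A power of the periodicity class is represented by a map from a skeleton to
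a sphere, and the total space is obtained by truncating the homotopy fiber
of this map. No fiber joins or Postnikov towers are needed.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Swan \cite{Sw}, a finite group with periodic cohomology acts
freely on a finite complex with the homotopy type of a sphere. Versions for
infinite groups, with finite dimensional complexes in place of finite ones,
were obtained by Connolly and Prassidis \cite{CP} and by Mislin and Talelli
\cite{MT1}. Adem and Smith \cite{AS} then found a general theorem about
spaces, based on the following notion.

\begin{definition}\label{def-periodic}
Let $X$ be a CW--complex. A class $\alpha\in H^n(X,\bbZ)$ with $n>0$ is a
\emph{periodicity class from degree $d\ge0$} if
\[
\alpha\cup-\,\colon H^i(X,\cB)\to H^{i+n}(X,\cB)
\]
is bijective for all $i\ge d$ and all local coefficient systems $\cB$. If
there is such a class for some $d$, then $X$ has \emph{periodic} cohomology.
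\end{definition}

Our purpose is to give a simpler proof of their main result
\cite[Theorem 1.2]{AS}.

\begin{theorem}[Adem--Smith]\label{thm-main}
For a connected CW--complex $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has periodic cohomology;
\item[(ii)] $X$ is the base of a spherical fibration whose total space has
the homotopy type of a finite dimensional CW--complex.
\end{enumerate}
\end{theorem}

Taking $X=K(\Gamma,1)$ characterizes the discrete groups which act freely on
finite dimensional homotopy spheres (Corollary~\ref{cor-groups}). For
applications to actions on products of spheres see \cite{AS} and the survey
\cite{HY}.

The difficulty lies in showing that (i) implies (ii). The proof in \cite{AS}
builds the fiber one homotopy group at a time. A first induction
\cite[Lemma 2.5]{AS} produces fibrations whose fibers are Postnikov sections
of spheres; at each stage it takes iterated fiber joins, applies a fiberwise
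Postnikov section, and computes the effect on the differentials of a
$k$--invariant. A second induction \cite[Lemma 2.6]{AS} extends the result to
an infinite tower, whose homotopy limit is shown to be finite dimensional
by a theorem of Wall. The mod $p$ analogue due to Mislin and Talelli
\cite{MT2} follows the same plan. We know of no other proof of
Theorem~\ref{thm-main}.

Here we construct the total space directly, and identify the fiber
afterwards. The starting point is that $\Omega\bbS^m$ has the homology of
$\bbS^{m-1}$ in degrees below $2m-2$, so any map to $\bbS^m$ already provides
an approximate spherical fibration. The proof has three steps.
\begin{enumerate}
\item On a suitable skeleton $Y$ of $X$, a power of $\alpha$ is induced by a
map $g\colon Y\to\bbS^m$.
\item Periodicity forces the cohomology of the homotopy fiber $F$ of $g$ to
vanish in one degree. Cutting $F$ off in that degree gives a finite
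dimensional complex $E$.
\item The map $E\to X$ satisfies the Thom isomorphism, and so its homotopy
fiber is a sphere.
\end{enumerate}

Each step rests on a classical idea. The first uses the Leibniz rule to make
powers of a class survive in a spectral sequence, as in Quillen's work
\cite{Q}. The use of powers to kill obstructions lying in the finite stable
stems is also the idea behind \cite[Lemma 2.5]{AS}. The truncation in the
second step is Wall's argument \cite[\S2]{W}, and the criterion in the third
is a form of one due to Spivak \cite[\S4]{Sp} (see also \cite[\S I.4]{Br}).
We prove all three in the form required. What is new, as far as we know, is
the construction of $E$ from the fiber of a map to a sphere, which replaces
both inductions of \cite{AS}.

\section{Periodic complexes and spherical fibrations}

Coefficients are in $\bbZ$ unless indicated, $X^{(j)}$ is the $j$--skeleton
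of $X$, and $\iota$ is the generator of $H^m(\bbS^m)$. We use mapping
cylinders to treat maps $A\to X$ as inclusions, and write $H^*(X,A;\cB)$ for
relative cohomology. The map is \emph{$n$--connected} if $\pi_j(X,A)=0$ for
$j\le n$; in that case $H^j(X,A;\cB)=0$ for $j\le n$ and all $\cB$. Homotopy
fibers of maps of CW--complexes have CW homotopy type \cite{Mi}, and we
replace them by CW--complexes when convenient.

Besides the Hurewicz and Whitehead theorems, the Gysin sequence and the Serre
spectral sequence with its products (see \cite{Wh}), we use three standard
facts.
\begin{enumerate}
\item[(A)] (Serre \cite{Se}) For $j>0$ the stable stem $\pi_j^S$ is finite.
We denote its exponent by $e_j$.
\item[(B)] (Freudenthal) The map $\bbS^m\to\Omega^\infty\Sigma^\infty\bbS^m$
is $(2m-1)$--connected. Thus a stable map to $\bbS^m$ from a CW--complex of
dimension at most $2m-1$ is represented by an actual map.
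\item[(C)] (\cite[\S4.2]{Ko}, \cite[Theorem 3.4]{Du}) The Atiyah--Hirzebruch
spectral sequence for the stable cohomotopy of a CW--complex $X$,
\[
E_2^{s,t}=H^s(X,\pi^S_{-t}),\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t-r+1},
\]
is multiplicative: the product on $E_2$ is the graded cup product and each
$d_r$ is a derivation.
\end{enumerate}

We begin with three lemmas, one for each step. None of them involves
periodicity.

\begin{lemma}\label{lem-power}
Let $X$ be a CW--complex, let $\alpha\in H^n(X)$ with $n>0$, and let $k\ge2$.
Let $q$ be a multiple of $2e_1\cdots e_{k-1}$ such that $m=qn>k$. Then there
is a map $g\colon X^{(m+k)}\to\bbS^m$ for which $g^*\iota$ is the restriction
of $\alpha^q$.
\end{lemma}

\begin{proof}
In the spectral sequence (C) no differential enters the row $t=0$, so
$E_r^{*,0}$ is a subring of $H^*(X)$. An element $a\in E_r^{*,0}$ of even
degree is central in $E_r$, because it is central in $E_2$. The row $t=1-r$,
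which contains $d_ra$, is annihilated by $e=e_{r-1}$. Hence
\[
d_r(a^{e})=e\,a^{e-1}d_ra=0.
\]
Starting with $a=\alpha^2$ and applying this for $r=2,\dots,k$, we find that
$d_2,\dots,d_k$ all vanish on $\alpha^q$. By the construction of the spectral
sequence from the skeletal filtration, this says that the restriction of
$\alpha^q$ to $X^{(m+k)}$ is the pullback of $\iota$ under a stable map
$X^{(m+k)}\to\bbS^m$. Since $m+k\le 2m-1$, we may apply (B).
\end{proof}

\begin{lemma}\label{lem-truncate}
Let $F$ be a connected CW--complex and let $N\ge3$. Suppose that
$H^N(F,\cB)=0$ for all $\cB$. Then there is an $N$--connected map $E\to F$,
where $E$ is a CW--complex of dimension at most $N$ and $H^j(E,\cB)=0$ for
all $j\ge N$ and all $\cB$.
\end{lemma}

\begin{proof}
Put $K=F^{(N-1)}$ and $\pi=\pi_1(K)=\pi_1(F)$, and let $C_*$ be the cellular
chain complex of the universal cover $\wt F$. Consider the $\bbZ\pi$--module
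\[
Q=C_N/\partial C_{N+1}=H_N(\wt F,\wt K)\cong\pi_N(F,K),
\]
where the isomorphism comes from the Hurewicz theorem. The projection
$C_N\to Q$ is an $N$--cocycle with coefficients in $Q$, hence a coboundary.
This means that the map $\bar\partial\colon Q\to C_{N-1}$ induced by
$\partial$ has a left inverse. In particular $Q$ is projective.

We may assume that $Q$ is free. Indeed, by Eilenberg's trick there is a free
module $L$ with $Q\oplus L$ free: choose $Q'$ with $Q\oplus Q'$ free and let
$L$ be a countably infinite sum of copies of $Q\oplus Q'$. Wedging onto $F$
one disc $D^N=e^0\cup e^{N-1}\cup e^N$ for each basis element of $L$ replaces
$Q$ by $Q\oplus L$ and does not change the homotopy type.

Now attach $N$--cells to $K$ along a basis of $\pi_N(F,K)$. This gives a
complex $E$ and a map $E\to F$ extending the inclusion of $K$, for which
$H_N(\wt E,\wt K)\to H_N(\wt F,\wt K)$ is an isomorphism. The exact sequence
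of the triple shows that $H_j(\wt F,\wt E)=0$ for $j\le N$, so $E\to F$ is
$N$--connected. The top boundary map in the chain complex of $\wt E$ is the
split injection $\bar\partial$, so $H^N(E,\cB)=0$ for all $\cB$.
\end{proof}

\begin{lemma}\label{lem-thom}
Let $E\to X$ be a $2$--connected map of connected CW--complexes, and let
$u\in H^m(X,E)$ with $m\ge3$. Suppose that
\[
u\cup-\,\colon H^i(X,\cB)\to H^{i+m}(X,E;\cB)
\]
is an isomorphism for all $i\in\bbZ$ and all $\cB$. Then the homotopy fiber
$G$ of $E\to X$ is homotopy equivalent to $\bbS^{m-1}$, and $u$ is a Thom
class for the associated spherical fibration.
\end{lemma}

\begin{proof}
Let $p\colon PX\to X$ be the path fibration, so that $G=p^{-1}(E)$. For an
abelian group $A$ there are Serre spectral sequences
\begin{align*}
H^s(X,\mathcal H^t)&\Longrightarrow H^{s+t}(PX,A),\\
H^s(X,E;\mathcal H^t)&\Longrightarrow H^{s+t}(PX,G;A),
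\end{align*}
where $\mathcal H^t$ is the local system $H^t(\Omega X,A)$. Multiplication by
$p^*u$ maps the first to the second, raising $s$ by $m$. On $E_2$ it is
multiplication by $u$, which is an isomorphism by hypothesis. Hence
\[
p^*u\cup-\,\colon H^i(PX,A)\to H^{i+m}(PX,G;A)\cong\wt H^{i+m-1}(G,A)
\]
is an isomorphism for all $i$.

As $PX$ is contractible, $\wt H^j(G,A)$ vanishes for $j\ne m-1$ and is
naturally isomorphic to $A$ for $j=m-1$. Since $A$ is arbitrary, the
universal coefficient theorem gives $\wt H_j(G)=0$ for $j\ne m-1$. It then
gives $\Hom(H_{m-1}(G),A)\cong A$ naturally in $A$, so $H_{m-1}(G)\cong\bbZ$.
But $G$ is simply connected, and therefore $G\simeq\bbS^{m-1}$. Finally, the
restriction of $u$ to the fiber is $p^*u$, which generates $H^m(PX,G)$.
\end{proof}

We can now construct the fibration.

\begin{theorem}\label{thm-euler}
Let $X$ be a connected CW--complex with a periodicity class $\alpha$ from
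degree $d$. Let $q$ be a multiple of $2e_1\cdots e_{d+1}$ such that
$m=q|\alpha|\ge d+3$. Then $\alpha^q$ is the Euler class of an oriented
$\bbS^{m-1}$--fibration over $X$ whose total space is homotopy equivalent to
a CW--complex of dimension at most $m+d$.
\end{theorem}

\begin{proof}
Note that $\beta=\alpha^q$ is also a periodicity class from degree $d$.
Throughout the proof $\cB$ is an arbitrary local system on $X$.

\smallskip
\emph{Step 1: the fiber of a map to a sphere.}
Put $Y=X^{(m+d+2)}$. By Lemma~\ref{lem-power} there is a map
$g\colon Y\to\bbS^m$ with $g^*\iota=\beta|_Y$. Replace $g$ by a fibration and
let $F$ be its fiber. The map $F\to Y$ is $(m-1)$--connected and $Y\to X$ is
$(m+d+2)$--connected. In particular $F$ is connected and
$\pi_1(F)=\pi_1(X)$. Regarding $g$ as a map of pairs $(Y,F)\to(\bbS^m,*)$, we
get a class $g^*\iota\in H^m(Y,F)$. It extends uniquely to a class
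$u\in H^m(X,F)$, whose image in $H^m(X)$ is $\beta$.

The fibration $g$ becomes trivial when pulled back along
$(D^m,\bbS^{m-1})\to(\bbS^m,*)$. By excision, $(Y,F)$ therefore has the
cohomology of $(D^m,\bbS^{m-1})\times F$, with $g^*\iota$ corresponding to
$\iota\times1$. This gives the Wang isomorphism at the bottom of the
commutative square
\[
\begin{CD}
H^i(X,\cB) @>{u\cup-}>> H^{i+m}(X,F;\cB)\\
@VVV @VVV\\
H^i(F,\cB) @>{\iota\times-}>{\cong}> H^{i+m}(Y,F;\cB).
\end{CD}
\]
The vertical maps are restrictions. By the connectivities just noted, the
left one is bijective for $i\le m-2$ and the right one for $i\le d+1$. Since
$d+1\le m-2$,
\begin{equation}\label{eq-range}
u\cup-\,\colon H^i(X,\cB)\xrightarrow{\ \cong\ }H^{i+m}(X,F;\cB)
\qquad\text{for } i\le d+1.
\end{equation}

\smallskip
\emph{Step 2: truncation.}
The composite of $u\cup-$ with $H^{i+m}(X,F;\cB)\to H^{i+m}(X,\cB)$ is
$\beta\cup-$, which is bijective for $i\ge d$. Comparing with
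\eqref{eq-range}, we see that $H^j(X,F;\cB)\to H^j(X,\cB)$ is bijective for
$j=m+d$ and $j=m+d+1$. The exact sequence of the pair gives
\[
H^{m+d}(F,\cB)=0.
\]
Every local system on $F$ comes from $X$, so Lemma~\ref{lem-truncate}
applies. We obtain an $(m+d)$--connected map $E\to F$, where $\dim E\le m+d$
and $H^j(E,\cB)=0$ for $j\ge m+d$.

\smallskip
\emph{Step 3: the Thom isomorphism.}
Let $v\in H^m(X,E)$ be the image of $u$. We claim that
\[
v\cup-\,\colon H^i(X,\cB)\to H^{i+m}(X,E;\cB)
\]
is bijective for every $i$. If $i\le d$, then
$H^{i+m}(X,F;\cB)\to H^{i+m}(X,E;\cB)$ is bijective because $E\to F$ is
$(m+d)$--connected, and the claim follows from \eqref{eq-range}. If $i>d$,
then $H^{i+m}(X,E;\cB)\to H^{i+m}(X,\cB)$ is bijective because the cohomology
of $E$ vanishes from degree $m+d$ on, and the claim follows from the
bijectivity of $\beta\cup-$.

The map $E\to X$ is $2$--connected. By Lemma~\ref{lem-thom}, its mapping path
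fibration is an $\bbS^{m-1}$--fibration with Thom class $v$, and hence with
Euler class $\beta$. Its total space is homotopy equivalent to $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-euler} shows that (i) implies (ii). For the converse, let
$E\to X$ be a fibration with fiber $\bbS^{m-1}$, $m\ge1$, where $E$ is
equivalent to a complex of dimension $D$. Let $\bbZ^w$ be the orientation
system and $\varepsilon\in H^m(X,\bbZ^w)$ the Euler class. Writing
$\cB^w=\bbZ^w\otimes\cB$, we have the Gysin sequence
\[
H^{i+m-1}(E,\cB^w)\to H^i(X,\cB)\xrightarrow{\varepsilon\cup-}
H^{i+m}(X,\cB^w)\to H^{i+m}(E,\cB^w).
\]
Its outer terms vanish for $i>D$. Since $\bbZ^w\otimes\bbZ^w=\bbZ$, it
follows that $\varepsilon^2\in H^{2m}(X)$ is a periodicity class from degree
$D+1$.
\end{proof}

Specializing to Eilenberg--MacLane spaces, we recover the characterization of
groups with periodic cohomology given in \cite{AS}.

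\begin{corollary}\label{cor-groups}
Let $\Gamma$ be a discrete group. Then $K(\Gamma,1)$ has periodic cohomology
if and only if some finite dimensional free $\Gamma$--CW complex has the
homotopy type of a sphere.
\end{corollary}

\begin{proof}
If $X=K(\Gamma,1)$ has periodic cohomology, the complex $E$ constructed above
has fundamental group $\Gamma$. Its universal cover is equivalent to the
homotopy fiber of $E\to X$, which is a sphere. Conversely, given such a
$\Gamma$--complex $S$, the Borel construction
$S\times_\Gamma E\Gamma\to B\Gamma$ is a spherical fibration with total space
equivalent to $S/\Gamma$.
\end{proof}

\begin{remark}
The construction in \cite[Lemma 2.6]{AS} gives a total space of dimension
less than $m+d$. This bound holds here as well. We have $H_j(\wt E)=0$ and
$H^j(E,\cB)=0$ for all $j\ge m+d$, and $m+d-1\ge3$ because $m$ is even. By
\cite[Theorem E]{W}, these conditions imply that $E$ is equivalent to a
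complex of dimension at most $m+d-1$.
\end{remark}

\end{document}
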